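\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}[pro]{Corollary}
\newtheorem{defi}[pro]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Br}{{\mathfrak B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Hyperk\"ahler geometry of the elliptic Calogero--Moser systems associated with root systems}
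\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the phase space of the elliptic Calogero--Moser system of any root system, untwisted or twisted, is a dense open part of a hyperk\"ahler submanifold of a Hitchin system. In a generic complex structure this submanifold is the Azumaya locus of the double affine Hecke algebra at ${\sf q}=1$. Each untwisted system is moreover a totally geodesic submanifold of a spin Calogero--Moser system, on which the spins are frozen to be reflections. The proof treats the Lax operator as a logarithmic Higgs field on an abelian variety whose dimension is the rank.
\end{abstract}

\noindent{\bf G\'eom\'etrie hyperk\"ahl\'erienne des syst\`emes de Calogero--Moser elliptiques associ\'es aux syst\`emes de racines}

\smallskip
\noindent{\bf R\'esum\'e.} Pour tout syst\`eme de racines, l'espace des phases du syst\`eme de Calogero--Moser elliptique est un ouvert dense d'une sous-vari\'et\'e hyperk\"ahl\'erienne d'un syst\`eme de Hitchin. Pour une structure complexe g\'en\'erique, celle-ci s'identifie au lieu d'Azumaya de l'alg\`ebre de Hecke doublement affine en ${\sf q}=1$. Dans le cas non tordu, on obtient aussi une sous-vari\'et\'e totalement g\'eod\'esique d'un syst\`eme \`a spins.

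\section{Introduction}

Olshanetsky and Perelomov \cite{OP} attached an elliptic Calogero--Moser system to every root system. In type $A$ its geometry is well understood. It is a Hitchin system on an elliptic curve with one puncture \cite{GN,DW}, so its completed phase space is hyperk\"ahler. In a rotated complex structure it becomes a character variety, which Oblomkov \cite{Ob} identified with the spectrum of the centre of a double affine Hecke algebra.

The same picture is expected in all types. These systems, twisted when the root system is not simply laced, are the proposed Seiberg--Witten systems of mass-deformed $N=4$ Yang--Mills theory \cite{Do,DP}. On a circle that theory should have a hyperk\"ahler moduli space \cite{SW,GMN,GK}. For some classical root systems there are descriptions by Hitchin systems \cite{Ka,ACL}, but we know of no construction of the metric for the exceptional ones. Lax pairs exist in all types \cite{DP,BCS,Cha}. Hurtubise and Markman \cite{HM} derived the systems from Higgs pairs, but their structure group is not reductive, so the hyperk\"ahler quotient construction does not apply. Li and Xu \cite{LX} introduced spin systems for all simple Lie algebras and left open their reduction to the usual systems. In type $A$ one chooses a spin orbit whose dimension is twice the rank. Such orbits exist only in types $A$ and $C$.

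In this paper we establish the expected picture for every reduced irreducible root system and all nonzero complex couplings. Theorem A embeds the phase space as a dense open subset of a closed hyperk\"ahler submanifold of a Hitchin moduli space. It identifies the generic complex structures of this submanifold with the varieties of simple modules of maximal dimension over the double affine Hecke algebra. It also shows that the metric can be incomplete only at strictly semistable points. Theorem B answers the question of Li and Xu in the elliptic case, by locating the usual system inside a spin system as a totally geodesic hyperk\"ahler submanifold.

We add two comments on the method. First, our Higgs field is the classical limit of the elliptic Dunkl operators of Buchstaber, Felder and Veselov \cite{BFV}, written as a matrix. Its use as a Lax matrix is due to \cite{BCS,Cha}. Etingof and Ma \cite{EM} obtained Hecke modules from the monodromy of the quantum operators. The new step is to keep all the spectral parameters and to apply Mochizuki's theorem on the abelian variety which they form. The resulting local systems satisfy the double affine Hecke relations, and a count of dimensions then forces the Calogero--Moser locus to be quaternionic. Secondly, the structure group is $GL_{|W|}$, where $W$ is the Weyl group, and the usual system appears as a symplectic submanifold of a reduced space, not as a further quotient.

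Some questions remain. We do not describe the geometry at the strictly semistable points, we do not compare our metric with the one proposed in \cite{GMN}, and we do not treat the rational and trigonometric limits.

\section{General construction}

Let $B$ be a connected smooth complex projective variety of dimension $r$, with a faithful action of a finite group $W$. Let $D$ be the union of the hypersurfaces $D_j$ that are fixed pointwise by a nontrivial element of $W$. We assume that the generic point of $D_j$ has a stabilizer $\{1,s_j\}$ of order two, and that the $s_j$ generate $W$. Put $N=|W|$, and fix complex numbers $g_j\neq0$ that depend only on the $W$-orbit of $D_j$.

Let $\Br$ be the orbifold fundamental group of $(B\setminus D)/W$, and let $T_j\in\Br$ be a small loop around the image of $D_j$. For nonzero numbers $t_j$, constant on orbits, the Hecke algebra of the orbifold \cite{Et} is
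$$
\cH_t=\C\Br\big/\big((T_j-t_j)(T_j+t_j^{-1})\big).
$$

Embed $B/W$ in a projective space, and let $C\subset B$ be the preimage of a general linear section of dimension one. (If $r=1$, then $C=B$.) By the theorems of Bertini and Lefschetz \cite[II.1.2]{GM}, $C$ has the following properties. It is smooth, connected and $W$-stable. It meets every $D_j$, and does so transversally, at smooth points of $D$ with stabilizer $\{1,s_j\}$. The group $W$ acts freely on $C\setminus D$, and $\pi_1(C\setminus D)\to\pi_1(B\setminus D)$ is onto. Hence, with $\Sigma=C/W$ and $\Sigma^\circ=(C\setminus D)/W$, the maps
\begin{equation}\label{onto}
\pi_1(\Sigma^\circ)\longrightarrow\Br,\qquad H_1(C,\Z)\longrightarrow H_1(B,\Z)
\end{equation}
are onto.

Let $\cM$ be the moduli space of stable $W$-equivariant Higgs bundles $(\cE,\ph)$ of rank $N$ and degree zero on $C$, with simple poles at $C\cap D$, such that at each point of $C\cap D_j$ the involution $s_j$ of the fibre has trace zero and the residue of $\ph$ is $g_js_j$. Taking invariant sections, we may regard these as parabolic Higgs bundles on $\Sigma$. At each puncture there are then two graded pieces of rank $N/2$, whose weights and residues are
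\begin{equation}\label{data}
(0,\;g_j/2)\qquad\mbox{and}\qquad(1/2,\;-g_j/2).
\end{equation}

We use the following published results.

\smallskip
\noindent{\bf (a)} \cite{Si,BB} A stable parabolic Higgs bundle of degree zero on a curve has a harmonic metric $h$ adapted to its weights, unique up to a constant. For fixed weights and fixed semisimple residues, the moduli space of such bundles is a hyperk\"ahler manifold for the $L^2$ metric. Its complex structure $I$ is that of Higgs bundles. On variations $(a,\psi)$ of $(\db,\ph)$, its holomorphic symplectic form is a constant multiple of
\begin{equation}\label{omega}
\Omega\big((a,\psi),(a',\psi')\big)=\int\tr(a\wedge\psi'-a'\wedge\psi).
\end{equation}
The complex structures other than $\pm I$ form a family $J_\zeta$, $\zeta\in\C^*$. The flat connection
$$
\nabla_\zeta=\nabla_h+\zeta^{-1}\ph+\zeta\ph^\dagger,
$$
where $\nabla_h$ is the Chern connection, depends holomorphically on the point for $J_\zeta$.

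\smallskip
\noindent{\bf (b)} (\cite{Si} for $\zeta=1$, \cite{Mo2,Mo3} in general.) Filter the flat sections of $\nabla_\zeta$ by their growth at the punctures. This gives a bijection from stable parabolic Higgs bundles of degree zero to stable filtered local systems of degree zero. Graded pieces of weight $a$ and scalar residue $\rho$ correspond to graded pieces with
$$
\mbox{weight }-\re(\rho/\zeta+\zeta\bar\rho)\quad\mbox{and scalar monodromy }\exp\big(-2\pi i(a+\rho/\zeta-\zeta\bar\rho)\big).
$$

\smallskip
\noindent{\bf (c)} \cite[Theorem 1.4]{Mo1} Consider a parabolic Higgs bundle on a smooth projective variety, with logarithmic poles along a simple normal crossing divisor. If it is slope stable and its parabolic characteristic numbers vanish, then it has an adapted pluriharmonic metric, unique up to a constant. The connections $\nabla_\zeta$ are then flat. The metric remains adapted on a curve that meets the divisor transversally at smooth points \cite{Mo3}.

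\smallskip
\noindent{\bf (d)} \cite{Yo} The manifold $(\cM,I)$ is Zariski open in a quasi-projective moduli space $\overline\cM$ of semistable objects. The Hitchin map, given by the coefficients of the characteristic polynomial of $\ph$, is proper on $\overline\cM$.

\smallskip
For $\zeta\in\C^*$ put
\begin{equation}\label{t}
t_j=\exp\big(-\pi i(g_j/\zeta-\zeta\bar g_j)\big).
\end{equation}
We call $\zeta$ {\em generic} if, for all integers $n_j$,
\begin{equation}\label{gen}
\prod t_j^{n_j}=\pm1\quad\Longrightarrow\quad\sum n_jg_j=0 .
\end{equation}
For $G\ne0$ the condition $G/\zeta-\zeta\bar G\in\Z$ has countably many solutions. So all but countably many $\zeta$ are generic.

Let $\cM_t$ be the smooth variety of simple $N$-dimensional representations of $\pi_1(\Sigma^\circ)$ whose local monodromies are diagonalizable, with eigenvalues $t_j$ and $-t_j^{-1}$ of multiplicity $N/2$.

\begin{pro}\label{betti}
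For generic $\zeta$, the monodromy of $\nabla_\zeta$ is a biholomorphism $(\cM,J_\zeta)\to\cM_t$.
\end{pro}

\begin{proof}
By (b), the data (\ref{data}) correspond to the eigenvalues $t_j$ and $-t_j^{-1}$, with weights $-\beta_j$ and $\beta_j$, where $\beta_j=\frac12\re(g_j/\zeta+\zeta\bar g_j)$. Condition (\ref{gen}) gives $t_j^2\neq-1$, so the two eigenvalues are distinct. Thus the local monodromies are diagonalizable, and a local system with these local monodromies has exactly one filtration with the prescribed graded pieces.

Consider a local subsystem. At each puncture, let $n_j$ be the multiplicity of $t_j$ in it minus that of $-t_j^{-1}$. The determinants of the local monodromies have product $1$, so $\prod t_j^{n_j}=\pm1$, the product being over the punctures. Hence $\sum n_jg_j=0$, and the filtered degree $-\sum n_j\beta_j$ of the subsystem is zero. Stability is therefore the same as simplicity, and (b) gives a bijection $\cM\to\cM_t$. It is holomorphic by (a), and a holomorphic bijection of manifolds is biholomorphic.
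\end{proof}

\begin{defi}\label{adm}
A $W$-equivariant Higgs bundle $(\cE,\ph)$ on $B$ is {\em admissible} if
\begin{enumerate}
\item $\cE=\bigoplus_{w\in W}\cE_w$ is a sum of pairwise nonisomorphic flat unitary line bundles, and $\gamma\cE_w=\cE_{\gamma w}$ for $\gamma\in W$;
\item locally, $\ph$ is the sum of a holomorphic form and of terms $a\,df/f$, where $a$ is a holomorphic endomorphism and $f$ defines a branch of $D$;
\item $\ph\wedge\ph=0$, and the residue of $\ph$ along $D_j$ is $g_js_j$.
\end{enumerate}
\end{defi}

\begin{pro}\label{hecke}
The restriction to $C$ of an admissible Higgs bundle is a point of $\cM$. For generic $\zeta$, its monodromy is a simple $\cH_t$-module of dimension $N$, which does not depend on $C$.
\end{pro}

\begin{proof}
By (\ref{onto}), the $\cE_w$ remain pairwise nonisomorphic on $C$. A saturated subsheaf of such a sum has degree at most zero, with equality only if it is a partial sum $\bigoplus_{w\in S}\cE_w$. If a partial sum is invariant under $\ph$, it is invariant under the residues. Then $s_jS=S$ for all $j$, so $S=\emptyset$ or $S=W$. Thus the restriction is stable. Since $s_j$ permutes the summands freely, it has trace zero.

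Choose an equivariant birational morphism $\pi:\widetilde B\to B$ from a smooth projective variety, which is an isomorphism outside the singular locus of $D$, and for which $\pi^{-1}(D)$ is a simple normal crossing divisor. By condition 2, $\pi^*\ph$ is logarithmic. Give $\pi^*\cE$ the trivial parabolic structure. Its characteristic numbers vanish because $\cE$ is flat, and the argument above shows that $\pi^*(\cE,\ph)$ is slope stable.

Let $h$ be the metric given by (c). By uniqueness, $W$ acts on $h$ through a homomorphism to the positive reals, so $h$ is invariant. Hence $\nabla_\zeta$ is an equivariant flat connection on $B\setminus D$, that is, a representation of $\Br$. The restriction of $h$ to $C$ is the adapted harmonic metric of $(\cE,\ph)|_C$. So the monodromy of this point of $\cM$ factors through $\Br$. By Proposition \ref{betti} it is simple and satisfies the quadratic relations.
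\end{proof}

The next statement turns a count of dimensions into a metric. The local description in its proof is due to Verbitsky \cite{Ve}.

\begin{pro}\label{crit}
Let $\cA$ be a closed irreducible analytic subvariety of $(\cM,J_\zeta)$, which is Cohen--Macaulay of complex dimension $d$. Suppose that $\cA$ contains the image of a holomorphic immersion of a complex $d$-manifold into $(\cM,I)$. Then $\cA$ is a smooth, totally geodesic, hyperk\"ahler submanifold of $\cM$.
\end{pro}

\begin{proof}
The image of the immersion has real dimension $2d$, so it contains a nonempty open subset of the smooth locus $\cA^{\rm sm}$. On this subset the tangent spaces of $\cA$ are invariant under $I$. The metric is Ricci-flat, hence real analytic in holomorphic coordinates, and so are the parallel tensors $I$ and $J_\zeta$. As $\cA^{\rm sm}$ is connected, all its tangent spaces are invariant under $I$. They are also invariant under $J_\zeta\neq\pm I$, so they are quaternionic.

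Thus $\cA^{\rm sm}$ is a hyperk\"ahler submanifold. Its second fundamental form is complex bilinear for each of three anticommuting complex structures, so it vanishes.

Let $x\in\cA$, and let $\cA'$ be a local irreducible component of $\cA$ at $x$. Choose points $y_n\in\cA'\cap\cA^{\rm sm}$ tending to $x$, whose tangent spaces converge to a quaternionic subspace $V\subset T_x\cM$. The map $\exp_{y_n}$ sends a neighbourhood of $0$ in $T_{y_n}\cA$ into $\cA'$. By real analyticity it sends a ball of radius independent of $n$ into $\cA'$. In the limit, the germ $\exp_x(V)$ lies in $\cA'$. It is a real submanifold of the same dimension as $\cA'$, hence a complex submanifold, hence equal to the germ $\cA'$.

Two different local components therefore meet in a germ $\exp_x(V\cap V')$, which has complex codimension at least two in $\cA$. A Cohen--Macaulay germ is connected in codimension one \cite{Ha}. So there is only one component, and $\cA$ is smooth at $x$.
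\end{proof}

\begin{pro}\label{complete}
A subset of $\cM$ of finite diameter has compact closure in $\overline\cM$.
\end{pro}

\begin{proof}
Fix a closed disc $K\subset\Sigma^\circ$. The function $f=\|\ph\|_{L^2(K)}$, computed with the harmonic metric, is gauge invariant. The length of a tangent vector to $\cM$ is the $L^2$ norm of its harmonic representative, so $f$ is Lipschitz on $\cM$. The $k$-th coefficient $a_k$ of the characteristic polynomial satisfies $\int_K|a_k|^{2/k}\le{\rm const}\cdot f^2$. It lies in a finite-dimensional space of meromorphic $k$-differentials, on which $(\int_K|a|^{2/k})^{k/2}$ is continuous, homogeneous of degree one, and positive away from zero. So the Hitchin map is bounded on the subset, and (d) applies.
\end{proof}

\section{Elliptic Calogero--Moser systems}

Let $\Delta$ be a reduced irreducible root system of rank $r$, with Weyl group $W$, in a Euclidean space with complexification $\h$. We extend the inner product $(\cdot,\cdot)$ bilinearly and normalize it so that long roots have $(\al,\al)=2$. Write $\al^\vee=2\al/(\al,\al)$, and let $Q$ and $Q^\vee$ be the root and coroot lattices. Fix $\tau$ with $\im\tau>0$, and nonzero couplings $g_\al$ that depend only on the length of $\al$. We treat two cases together:
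$$
\begin{array}{lll}
\mbox{untwisted:}&\nu_\al=1,&\Gamma=Q+\tau Q;\\[2pt]
\mbox{twisted:}&\nu_\al=2/(\al,\al),&\Gamma=Q+\tau Q^\vee .
\end{array}
$$
Let $\Lambda_\al=\Z+\nu_\al\tau\Z$, with Weierstrass function $\wp_\al$. The Hamiltonian is
\begin{equation}\label{H}
H(q,p)=\frac12(p,p)-\frac12\sum_{\al>0}g_\al^2\,(\al^\vee,\al^\vee)\,\wp_\al\big(\nu_\al(\al,q)\big),\qquad q,p\in\h .
\end{equation}

We apply Section 2 to the abelian variety $B=\h/\Gamma$, with linear coordinate $\la\in\h$. The function $z_\al=(\al^\vee,\la)$ defines a homomorphism $B\to\C/\Lambda_\al$. Since $\Gamma\cap\C\al=\Lambda_\al\al$, its kernel $D_\al$ is the fixed locus of the reflection $s_\al$. Thus $D=\bigcup_{\al>0}D_\al$, and the assumptions of Section 2 hold. We attach $g_\al$ to every component of $D_\al$. As the curve $C$ is general, the quadratic differential $(d\la,d\la)$ does not vanish identically on it.

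Put $b=\pi/\im\tau$. For $q\in\h$, let $\cL_q$ be the trivial smooth line bundle on $B$ with the operator $\db+b(q,d\bar\la)$. The map $q\mapsto\cL_q$ is the universal covering of ${\rm Pic}^0(B)$. Let $A^\circ\subset{\rm Pic}^0(B)$ be the set of points with trivial stabilizer in $W$. The bundle $\cL_{q-s_\al q}$ is trivial whenever $\nu_\al(\al,q)\in\Lambda_\al$, so the potential in (\ref{H}) is regular on $A^\circ$. As phase space we take
$$
\cP=(A^\circ\times\h)/W,
$$
with its canonical symplectic form $(dp\wedge dq)$.

Let $\theta_\al$ be the odd Jacobi theta function of $\Lambda_\al$, and set
$$
k_\al(z,x)=\exp\Big(\frac{b}{\nu_\al}\,x\,(z-\bar z)\Big)\,\frac{\theta_\al(z+x)\,\theta_\al'(0)}{\theta_\al(z)\,\theta_\al(x)} .
$$
This is Kronecker's section of the Poincar\'e bundle of $\C/\Lambda_\al$, in a smooth trivialization. It is $\Lambda_\al$-periodic in $z$, and $k_\al-1/z$ is bounded near $z=0$. It satisfies $k_\al(-z,-x)=-k_\al(z,x)$ and
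\begin{equation}\label{k}
\partial_{\bar z}k_\al=-\frac{b}{\nu_\al}\,x\,k_\al,\qquad k_\al(z,x)k_\al(z,-x)=\wp_\al(z)-\wp_\al(x).
\end{equation}

Let $\cE_q=\bigoplus_{w}\cL_{wq}$. Its underlying smooth bundle is $B\times\C W$, and $W$ acts on $\C W$ by left multiplication. For $q$ over $A^\circ$, define a matrix of $1$-forms $\ph=\ph(q,p)$ by
\begin{equation}\label{phi}
\ph_{w,w}=(wp,d\la),\qquad \ph_{w,s_\al w}=g_\al\,k_\al\big(z_\al,\nu_\al(\al,wq)\big)\,dz_\al ,
\end{equation}
all other entries being zero. The second formula is unchanged when $\al$ is replaced by $-\al$.

\begin{pro}\label{lax}
The pair $(\cE_q,\ph)$ is an admissible Higgs bundle, and
\begin{equation}\label{trace}
\tr\ph^2=\frac{2N}{r}\,H(q,p)\,(d\la,d\la)+N\sum_{\al>0}g_\al^2\,\wp_\al(z_\al)\,dz_\al^2 .
\end{equation}
\end{pro}

\begin{proof}
Equivariance and condition 1 are clear. Since $wq-s_\al wq=(\al,wq)\al^\vee$, the first identity in (\ref{k}) says that $\ph_{w,s_\al w}$ is meromorphic as a map $\cL_{s_\al wq}\to\cL_{wq}\otimes\Omega^1_B$. Its only pole is logarithmic, along $D_\al$, with residue $g_\al$. This gives condition 2, and shows that the residue of $\ph$ along $D_\al$ is $g_\al s_\al$.

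Near a generic point of $D_\al$ choose coordinates $z,y_1,\dots,y_{r-1}$ such that $s_\al$ negates $z$ and fixes the $y_i$. Write $\ph=u\,dz/z+\sum v_i\,dy_i$, with $u$ and $v_i$ holomorphic. On $D_\al$ we have $u=g_\al s_\al$, and by equivariance the $v_i$ commute with $s_\al$ there. So $\ph\wedge\ph$ has no pole along $D_\al$, and it is holomorphic on $B$. Its off-diagonal entries vanish, because $\Omega^2_B$ is trivial and a nontrivial flat unitary line bundle has no sections. Its diagonal entries are sums of wedge products of proportional forms. Hence $\ph\wedge\ph=0$.

By the second identity in (\ref{k}),
$$
\tr\ph^2=\sum_w(wp,d\la)^2+\sum_w\sum_{\al>0}g_\al^2\Big(\wp_\al(z_\al)-\wp_\al\big(\nu_\al(\al,wq)\big)\Big)dz_\al^2 .
$$
In the terms that involve $q$, substitute $\al=\pm w\beta$ with $\beta>0$. Then (\ref{trace}) follows from the identity $\sum_w(wv,d\la)^2=\frac Nr(v,v)(d\la,d\la)$.
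\end{proof}

\begin{pro}\label{sympl}
Restriction to $C$ defines an injective algebraic immersion $j:\cP\to(\cM,I)$, and $j^*\Omega$ is a nonzero constant multiple of $(dp\wedge dq)$.
\end{pro}

\begin{proof}
The field $\ph$ is determined by its diagonal and its residues, since a holomorphic off-diagonal entry is zero. So the equivariant isomorphism class of $(\cE_q,\ph)$ depends only on $(\cL_q,p)$. Right multiplication on $\C W$ shows that it depends only on the $W$-orbit of this pair. The family is algebraic, being built from Poincar\'e bundles and Kronecker sections. With Proposition \ref{hecke}, this defines the morphism $j$.

By (\ref{onto}), both ${\rm Pic}^0(B)$ and the holomorphic $1$-forms of $B$ restrict injectively to $C$. The summands of $\cE_q|_C$ therefore determine the orbit of $\cL_q$, and the diagonal of $\ph|_C$ then determines $p$. So $j$ is injective.

In the smooth trivialization the residues do not depend on $(q,p)$. Hence the variations of $\ph$ are bounded on $C$, with first derivatives $O(1/|z|)$ at the poles. They lie in the weighted spaces of \cite{BB}, and we may use them in (\ref{omega}). The variation of $\db$ is diagonal, with entries $b(w\,\delta q,d\bar\la)$, so only the diagonal of the variation of $\ph$ contributes. The bilinear form
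$$
(u,v)\longmapsto\int_C(u,d\bar\la)\wedge(v,d\la)
$$
on $\h$ is $W$-invariant, and it is nonzero for real $u=v\ne0$. By Schur's lemma it is a nonzero multiple of $(u,v)$. Thus $j^*\Omega$ is a nonzero multiple of $(dp\wedge dq)$. In particular $j$ is an immersion.
\end{proof}

For our $B$, the algebra $\cH_t$ is Cherednik's double affine Hecke algebra at ${\sf q}=1$, for the pair of lattices $(Q,Q)$ or $(Q,Q^\vee)$; see \cite{vdL,Io} and \cite[Example 3.11]{Et}. We use its basic structure theory (\cite[Chapter 3]{Che}; see also \cite{Ob} and \cite[Section 6]{EM}).

\smallskip
\noindent{\bf (e)} The algebra $\cH_t$ contains the group algebras $\C[X]$ and $\C[Y]$ of the two lattices, and the finite Hecke algebra $H_W$. Multiplication $\C[X]\otimes H_W\otimes\C[Y]\to\cH_t$ is bijective, and $R=\C[X]^W\otimes\C[Y]^W$ is central. After a suitable nonzero element of $\C[X]^W$ is inverted, $\cH_t$ becomes the crossed product of $W$ with the coordinate ring of an open subset of a $2r$-dimensional torus, on which $W$ acts freely. The same holds with $X$ and $Y$ exchanged.

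\smallskip
It follows that $\cH_t$ is prime, and finite over its centre $Z_t$, which is a finitely generated domain of dimension $2r$. Let $\cA_t\subset{\rm Spec}\,Z_t$ be the Azumaya locus, the open set over which the fibres of $\cH_t$ are algebras of $N\times N$ matrices. Its points are the simple $\cH_t$-modules of dimension $N$ \cite[III.1.6]{BG}. By the two localizations in (e), its complement has codimension at least two. The variety $\cA_t$ is also Cohen--Macaulay. Indeed, (e) shows that $\cH_t$ is a maximal Cohen--Macaulay module over $R$, hence over $Z_t$, and it is locally free over $\cA_t$.

We can now prove the main result.

\begin{thmA}
For every $\Delta$, $\tau$ and nonzero couplings $g_\al$, in the untwisted and in the twisted case, the closure $\cZ$ of $j(\cP)$ in $\cM$ is a connected, smooth, totally geodesic hyperk\"ahler submanifold of real dimension $4r$. It has the following properties.
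\begin{enumerate}
\item In the complex structure $I$ it is an algebraic variety, which contains $\cP$ as a dense Zariski open subset. Its holomorphic symplectic form is a constant multiple of $(dp\wedge dq)$ on $\cP$. The Hamiltonian $H$ is an affine function of the Hitchin Hamiltonian $\tr\ph^2$.
\item For all but countably many $\zeta\in\C^*$, the monodromy of $\nabla_\zeta$ is a biholomorphism from $(\cZ,J_\zeta)$ onto the whole Azumaya locus $\cA_t$, where
$$t_\al=\exp\big(-\pi i(g_\al/\zeta-\zeta\bar g_\al)\big).$$
\item The Hitchin map is proper on the closure $\overline\cZ$ of $\cZ$ in $\overline\cM$, and every subset of $\cZ$ of finite diameter has compact closure in $\overline\cZ$.
\item Up to scaling of the metric, $\cZ$ does not depend on the curve $C$.
\end{enumerate}
\end{thmA}

\begin{proof}
Let $\zeta$ be generic. By (\ref{onto}), $\cH_t$ is a quotient of $\C\pi_1(\Sigma^\circ)$. So the points of $\cA_t$ are simple representations of $\pi_1(\Sigma^\circ)$. The local monodromies are diagonalizable, because $t_\al\neq-t_\al^{-1}$. The trace of each of them is a regular function with finitely many values on the irreducible variety $\cA_t$, so it is constant. By Propositions \ref{lax} and \ref{hecke}, the monodromy of any point of $\cP$ lies in both $\cA_t$ and $\cM_t$. Hence all of $\cA_t$ maps to $\cM_t$.

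This map is regular, since reduced traces are regular on $\cA_t$. Its image consists of the representations that factor through $\cH_t$, so it is closed. Its inverse is regular, because each element of $Z_t$ equals $1/N$ times the trace of any of its lifts to $\C\pi_1(\Sigma^\circ)$.

By Proposition \ref{betti}, we may therefore regard $\cA_t$ as a closed, irreducible, Cohen--Macaulay subvariety of $(\cM,J_\zeta)$ of dimension $2r$. It contains $j(\cP)$ by Proposition \ref{hecke}. By Proposition \ref{sympl}, $j$ is an $I$-holomorphic immersion of a manifold of the same dimension $2r$. Proposition \ref{crit} now shows that $\cA_t$ is a smooth, connected, totally geodesic hyperk\"ahler submanifold of $\cM$.

The set $j(\cP)$ is constructible in $(\cM,I)$, so its closure $\cZ$ is an algebraic subvariety. This subvariety lies in the connected complex manifold $(\cA_t,I)$ and contains its open subset $j(\cP)$. Hence $\cZ=\cA_t$, which proves (2). The set $j(\cP)$ is open and constructible in $\cZ$, so it is Zariski open. The rest of (1) follows from Proposition \ref{sympl} and formula (\ref{trace}). Part (3) follows from (d) and Proposition \ref{complete}.

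For (4), use (2) to identify the manifolds $\cZ$ given by two curves. By Proposition \ref{hecke}, this identification is the identity on $\cP$, and it preserves $J_\zeta$ there for every generic $\zeta$. It preserves $I$ on $\cP$, and preserves $\Omega$ up to a constant. By density the same holds everywhere. A hyperk\"ahler metric is determined by its complex structures and by $\Omega$, so the two metrics are proportional.
\end{proof}

\begin{cor}
Let $t_\al\in\C^*$ be given, one for each root length, and suppose that no nontrivial monomial in these numbers equals $\pm1$. Then the Azumaya locus $\cA_t$ of the double affine Hecke algebra is a hyperk\"ahler rotation of the space $\cZ$ of an elliptic Calogero--Moser system. In particular, it carries a Ricci-flat K\"ahler metric.
\end{cor}

\begin{proof}
Take $|\zeta|\neq1$. The real linear map $g\mapsto g/\zeta-\zeta\bar g$ is then invertible, so (\ref{t}) can be solved for the $g_\al$. They are nonzero and (\ref{gen}) holds, so Theorem A applies with this $\zeta$.
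\end{proof}

Here are the two families explicitly. We write $\wp(x\,|\,\Lambda)$ for the Weierstrass function of a lattice $\Lambda$.

\medskip
\noindent{\bf I. Untwisted case}
$$
H=\frac12(p,p)-\sum_{\al>0}\frac{2g_\al^2}{(\al,\al)}\,\wp\big((\al,q)\,|\,\Z+\tau\Z\big).
$$
These are the systems of \cite{OP}. The Hecke algebra has lattices $(Q,Q)$.

\medskip
\noindent{\bf II. Twisted case}
$$
H=\frac12(p,p)-\sum_{\al>0}\frac{g_\al^2}{\nu_\al}\,\wp\big((\al,q)\,|\,\nu_\al^{-1}\Z+\tau\Z\big).
$$
These are the twisted systems of \cite{DP}. The Hecke algebra has lattices $(Q,Q^\vee)$. Let $n=\max\nu_\al$. The lattice $\Gamma$ of the dual root system with modulus $-1/(n\tau)$ is $\Gamma/(\sqrt n\,\tau)$. The space $\cZ$ depends only on $B$, $W$ and the residues, so the two systems have the same hyperk\"ahler manifold up to scale. This is the $S$-duality expected in gauge theory.

\medskip
Finally we return to spin systems, in the untwisted case. Let $E=\C/(\Z+\tau\Z)$ and $k=k_\al$. Fix $\xi\in Q$ with $(\al,\xi)\neq0$ for all roots, and define $\iota:E\to B$ by $\iota(z)=\la_0+z\xi$. For general $\la_0$ this curve meets $D$ transversally at smooth points $z_1,\dots,z_m$, say $\iota(z_l)\in D_{\al_l}$. Every positive root occurs among the $\al_l$. Put
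\begin{equation}\label{frozen}
x_w=(wq,\xi),\qquad y_w=(wp,\xi),\qquad S_l=g_{\al_l}s_{\al_l}\in{\rm End}(\C W).
\end{equation}
Let $\cP'\subset\cP$ be the dense open set on which the $x_w$ are distinct in $E$.

Let $\cM_E$ be the hyperk\"ahler manifold of stable Higgs bundles on $E$ of rank $N$ and degree zero, with trivial weights and with residue at $z_l$ conjugate to $S_l$. It completes the stable part of the reduced phase space of the ${\mathfrak{gl}}_N$ spin Calogero--Moser system with $m$ spins \cite{Ne}. That system is the version with several poles of the elliptic system in \cite{LX}.

\begin{thmB}
On $\cP'$ we have $\iota^*\ph=L(z)\,dz$, where
$$
L_{w,w}=y_w,\qquad L_{w,w'}(z)=\sum_{l=1}^m(S_l)_{w,w'}\,k(z-z_l,\,x_w-x_{w'})\quad(w\neq w').
$$
Thus $L$ is the spin Calogero--Moser Lax operator with the positions, momenta and spins (\ref{frozen}). The resulting map $\cP'\to\cM_E$ is an immersion with totally geodesic hyperk\"ahler image. Up to a constant factor, it induces on $\cP'$ the metric of Theorem A.
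\end{thmB}

\begin{proof}
The bundle $\iota^*\cL_{wq}$ has the operator $\db+bx_w\,d\bar z$. For $w\ne w'$, both sides of the formula for $L_{w,w'}$ are meromorphic sections of the same nontrivial line bundle of degree zero, with the same simple poles and residues. So they are equal. The Higgs bundle $\iota^*(\cE_q,\ph)$ is stable by the first paragraph of the proof of Proposition \ref{hecke}. We obtain an $I$-holomorphic map $\cP'\to\cM_E$.

As in Proposition \ref{sympl}, this map pulls $\Omega$ back to a nonzero multiple of
$$
\sum_w dy_w\wedge dx_w=\frac Nr\,(\xi,\xi)\,(dp\wedge dq).
$$
Hence it is an immersion.

Let $\zeta$ be generic. Proposition \ref{betti} and its proof apply to $\cM_E$, the eigenvalues of the local monodromies now being $t_\al^{2}$ and $t_\al^{-2}$. They are distinct by (\ref{gen}). By (c), the pluriharmonic metric on $B\setminus D$ pulls back to the adapted harmonic metric on $E$. So the monodromy on $E$ is the pullback of the corresponding $\cH_t$-module, and it depends holomorphically on the point of $\cA_t$. Thus our map is holomorphic for $J_\zeta$ as well, for every generic $\zeta$.

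The map therefore intertwines the quaternionic structures, and it preserves $\Omega$ up to a constant. It is consequently a homothety onto an immersed hyperk\"ahler submanifold, which is totally geodesic as in Proposition \ref{crit}.
\end{proof}

\end{document}
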